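\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\E{{\mathbb E}}
\newcommand\R{{\mathbb R}}
\newcommand\FF{{\mathcal F}}
\newcommand\GG{{\mathcal G}}
\newcommand\PP{{\mathcal P}}
\newcommand\TT{{\mathcal T}}
\newcommand\ZZ{{\mathcal Z}}
\newcommand\eps{\varepsilon}
\newcommand\dd{{\rm d}}
\newcommand\fin{f_{\rm in}}
\newcommand\dist{\operatorname{dist}_{\GG_3}}
\newcommand\nk[1]{\|#1\|_{k,1}}
\newcommand\assumption[1]{\par\medskip\noindent
  \fbox{\begin{minipage}{0.96\textwidth}#1\end{minipage}}\par\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Propagation of chaos from two test functions]{Quantitative
propagation of chaos\\ from two test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

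\begin{abstract}
This note concerns the mean field limit of Markovian particle systems with
drift, diffusion or jumps. Mischler, Mouhot and Wennberg proved that a
consistency estimate for the generators, together with stability estimates
for the limit flow, implies propagation of chaos with an explicit rate. We
give a short proof of their abstract theorem, under the same assumptions and
with the same dependence on the number of particles and on the order of the
marginal. The two dynamics are compared only on a linear observable and on
its square. Positivity, used as in Korovkin's theorem, then takes care of all
marginals at once. The generator of the pullback semigroup, the calculus of
polynomials on the space of measures and the chain rule are no longer needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A kinetic equation is closed by treating particles that are about to
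interact as independent. In a finite system this is false, because earlier
interactions have correlated them. Kac \cite{Kac} turned the hypothesis into
a statement about a limit. A sequence of symmetric laws $f^N$ on $E^N$ is
\emph{$f$-chaotic} if, for each fixed $\ell$, the marginal of order $\ell$
converges weakly to $f^{\otimes\ell}$. A particle dynamics \emph{propagates
chaos} if this property passes from time $0$ to later times, with $f$
evolving by a nonlinear equation
\begin{equation}\label{eq:limit}
\partial_t f_t=Q(f_t).
\end{equation}

Developing an idea of Gr\"unbaum \cite{Grunbaum}, Mischler, Mouhot and
Wennberg \cite[Theorem~2.1]{MMW} reduced the quantitative form of this
problem to two kinds of estimates:
\begin{itemize}
\item[(i)] \emph{consistency}: on smooth functions of the empirical measure,
the generator of the particle system differs by $O(\eps(N))$ from
differentiation along $Q$;
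\item[(ii)] \emph{stability}: the flow of \eqref{eq:limit} is a Lipschitz
and differentiable function of the initial datum, in suitable metrics.
\end{itemize}
The error on the marginal of order $\ell$ is then
$O(\ell^2/N+\ell^2\eps(N)+\ell\,\Omega_N)$, where $\Omega_N$ is the mean
distance from the initial empirical measure to the initial datum. They
verified the hypotheses for Maxwell molecules with cutoff, for
McKean--Vlasov diffusions and for inelastic collisions in a thermal bath. Our
subject is the abstract theorem, and we do not return to these verifications.

Most of the original proof is devoted to the term $\ell^2\eps(N)$. The limit
flow is lifted to a linear semigroup on functions of a measure, and the
generator of that semigroup is constructed and identified. Duhamel's formula
is then applied to a polynomial of degree $\ell$, which requires a
differential calculus for such polynomials and a chain rule of order up to
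two. We replace this by two observations.
\begin{itemize}
\item[(a)] It is enough to compare the two dynamics on
$f\mapsto\langle f,\varphi\rangle$ and $f\mapsto\langle f,\varphi\rangle^2$.
This controls the bias and the mean square error of one observable. A product
of $\ell$ bounded numbers differs from its tangent plane by at most a sum of
squares, so the estimate for every $\ell$ follows.
\item[(b)] For a given test function, the uniform distance between the two
evolutions is a Lipschitz real function of time, and the consistency estimate
bounds its derivative. No semigroup has to be constructed.
\end{itemize}
The only calculus on measures that remains is the rule for a square. The
argument also gives the factor $\ell^2$ in the case of second order
consistency, where testing on the whole product costs $\ell^3$ in general; see
Remark~\ref{rem:k2}.

Let us say what is borrowed. The framework and the splitting of the error
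into three terms come from \cite{MMW}. The first and third terms are treated
as there and in Golse, Mouhot and Ricci \cite{GMR}, who gave a direct proof
for Vlasov equations, where the second term vanishes. Observation (a) is the
mechanism of Korovkin's theorem \cite{Korovkin,Altomare}, by which positive
operators are controlled by their action on $1$, $x$ and $x^2$. Its
qualitative counterpart, that two-particle marginals suffice for chaos, is
classical \cite[Proposition~2.2]{Sznitman}. Observation (b) is an
infinitesimal form of the telescoping argument for approximating semigroups
\cite{Trotter}. Comparison of generators is also the basis of Kolokoltsov's
book \cite{Kolokoltsov} and of the weak error expansions in \cite{CST}. Bias
and moment bounds for a single observable were obtained from the limit flow
by Arnaudon and Del Moral \cite{AD} for McKean--Vlasov diffusions, and by
Journel and Rousset \cite{JR} for Feynman--Kac systems. Our contribution is to
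derive such bounds from the abstract assumptions alone, and the whole theorem
from them. As far as we know, the other accounts and extensions of the theorem
\cite{Wennberg,MM,Carrapatoso,CD} keep the original scheme, while the abstract
theory of \cite{LT} rests on different assumptions, of optimal transport type.

Section~\ref{sec:abstract} states the theorem and reduces it to three
estimates. Section~\ref{sec:calculus} fixes the metrics and proves the rule
for a square. Section~\ref{sec:lemmas} states the assumptions and proves the
three estimates. No result of the papers cited above is used in the proofs.

\section{The fluctuation estimate for abstract particle systems}
\label{sec:abstract}

\subsection{The particle system and the limit flow}

Let $E$ be a locally compact separable metric space and $\PP(E)$ the set of
its Borel probability measures. Let
$\ZZ^N_t=(\ZZ_{1,t},\dots,\ZZ_{N,t})$ be a Markov process in $E^N$, with law
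$f^N_t$ and semigroup $T^N_t\psi(Z)=\E_Z\,\psi(\ZZ^N_t)$. For
$Z=(z_1,\dots,z_N)$ and a function $\Phi$ of a measure, put
\[
\mu^N_Z=\frac1N\sum_{i=1}^N\delta_{z_i},
\qquad (\pi^N\Phi)(Z)=\Phi(\mu^N_Z).
\]
We write $S_t$ for the nonlinear semigroup of \eqref{eq:limit}.

\subsection{The abstract theorem}

The set $\PP_3\subset\PP(E)$, its metric $\dist$ and the space $\FF$ of test
functions are introduced in Section~\ref{sec:calculus}. The assumptions
{\bf (A1)}--{\bf (A5)}, which are those of \cite{MMW}, and the quantity
$\eps(N)$ are given in Section~\ref{sec:lemmas}.

\begin{theo}[Fluctuation estimate]\label{theo:main}
Assume {\bf (A1)}--{\bf (A5)}. For every $T\in(0,\infty)$ there are constants
$C_T,\tilde C_T$ with the following property. Let $1\le\ell\le N$, let
$\fin\in\PP_3$ and $f_t=S_t\fin$, and let the initial law $\fin^N$ of the
particles be symmetric. Then for
$\varphi=\varphi_1\otimes\dots\otimes\varphi_\ell$ with
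$\|\varphi_j\|_\FF\le1$,
\begin{equation}\label{eq:main}
\sup_{0\le t<T}\left|\left\langle f^N_t-f_t^{\otimes N},
\varphi\otimes{\bf 1}^{N-\ell}\right\rangle\right|
\le\frac{\ell^2}{N}+C_T\,\ell^2\,\eps(N)+\tilde C_T\,\ell\,\Omega_N,
\end{equation}
where
\[
\Omega_N=\int_{E^N}\dist(\mu^N_Z,\fin)\,\fin^N(\dd Z).
\]
\end{theo}

For $\fin^N=\fin^{\otimes N}$ this is \cite[Theorem~2.1]{MMW}, with absolute
constant $1$. The condition $\fin\in\PP_3$ is what gives a meaning to
$\Omega_N$, there as here.

\subsection{Outline of the proof}\label{sec:outline}

Fix $t<T$. Let $P(x)=x_1\cdots x_\ell$ on the cube $[-1,1]^\ell$, and
consider the three points of the cube with coordinates
\[
a_j=\langle\mu^N_{\ZZ^N_t},\varphi_j\rangle,\qquad
b_j=\langle S_t\mu^N_Z,\varphi_j\rangle,\qquad
c_j=\langle f_t,\varphi_j\rangle .
\]
Here $a$ is random, $b$ depends only on the starting point $Z$, and
$P(c)=\langle f_t^{\otimes\ell},\varphi\rangle$. Set
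\begin{gather*}
\TT_1=\left|\langle f^N_t,\varphi\otimes{\bf 1}^{N-\ell}\rangle-\E P(a)\right|,\\
\TT_2(Z)=|\E_ZP(a)-P(b)|,\qquad \TT_3(Z)=|P(b)-P(c)| .
\end{gather*}
Lemmas~\ref{lem:T1}, \ref{lem:T2} and \ref{lem:T3} show that, for every $Z$,
\[
\TT_1\le\frac{\ell^2}{N},\qquad
\TT_2(Z)\le C_T\,\ell^2\eps(N),\qquad
\TT_3(Z)\le\tilde C_T\,\ell\,\dist(\mu^N_Z,\fin).
\]
The sum of the last two bounds controls $|\E_ZP(a)-P(c)|$. Integrating
against $\fin^N$ and adding the first bound gives \eqref{eq:main}.

\section{Metrics and differentiable functions on $\PP(E)$}
\label{sec:calculus}

\subsection{Metrics and test functions}

Given weights $m_1,m_3:E\to[0,\infty)$, let
$\PP_i=\{f\in\PP(E):\langle f,m_i\rangle<\infty\}$ for $i=1,3$. These sets
are convex and contain all empirical measures. The set $\PP_3$ carries a
metric $\dist$. The \emph{increments} $g-f$, with $f,g\in\PP_1$, lie in normed
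spaces $\GG_1\subset\GG_2$. We write $\|\cdot\|$ for the norm of $\GG_1$ and
use it to metrize $\PP_1$. The diameter of $\PP_1$ is assumed finite, and
$r\ge1$ denotes an upper bound for it.

The increments form a convex symmetric set, so their linear span $V$ consists
of their nonnegative multiples. Hence a linear form on $V$ that is bounded by
$C\|\cdot\|_{\GG_i}$ on increments extends, by the Hahn--Banach theorem, to a
form of norm at most $C$ on $\GG_i$.

The test functions form a normed space $\FF\subset C_b(E)$ in duality with
the three distances. This means that $\|\varphi\|_\FF\le1$ implies
$\|\varphi\|_\infty\le1$ and
\begin{equation}\label{eq:duality}
\begin{aligned}
|\langle g-f,\varphi\rangle|&\le\|g-f\|_{\GG_i}
  &&(f,g\in\PP_1,\ i=1,2),\\
|\langle g-f,\varphi\rangle|&\le\dist(f,g)
  &&(f,g\in\PP_3).
\end{aligned}
\end{equation}
In the notation of \cite{MMW}, $\FF=\FF_1\cap\FF_2\cap\FF_3$. Any constants
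in \eqref{eq:duality} are absorbed by rescaling the distances.

\subsection{Differentiability}

Throughout, $k$ is either $1$ or $2$.

\begin{defin}\label{def:Ck}
Let $\Psi$ map $\PP_1$ to $\R$, or to $\PP_1$. Put $Y=\R$ in the first case
and $Y=\GG_2$ in the second. We say that $\Psi\in C^{k,1}$ if there are
bounded continuous maps $D^j\Psi$, $1\le j\le k$, from $\PP_1$ to the bounded
$j$-linear maps $\GG_1^j\to Y$, and a constant $\rho$, such that for all
$f,g\in\PP_1$
\[
\Big\|\Psi(g)-\Psi(f)-\sum_{j=1}^kD^j\Psi(f)(g-f)^{\otimes j}\Big\|_Y
\le\rho\,\|g-f\|^{k+1}.
\]
With the least such $\rho$, we set
$\nk{\Psi}=\rho+\sum_{j=1}^k\sup_f\|D^j\Psi(f)\|$.
\end{defin}

The derivatives need not be unique, and we regard them as part of the data.
The definition in \cite{MMW} also asks for boundedness and for the expansions
of lower order. These follow from the bound on the diameter: with $h=g-f$,
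\begin{equation}\label{eq:lower}
\begin{aligned}
\|\Psi(g)-\Psi(f)\|_Y&\le r^k\,\nk{\Psi}\,\|h\|,\\
\|\Psi(g)-\Psi(f)-D\Psi(f)h\|_Y&\le r\,\nk{\Psi}\,\|h\|^2 .
\end{aligned}
\end{equation}

\subsection{The square of a function}

\begin{lem}\label{lem:square}
Let $u\in C^{k,1}$ be real valued and $\Lambda$-Lipschitz, with $\Lambda>0$
and $|u|\le1$. Then $u^2\in C^{k,1}$ and
$\nk{u^2}\le(2+4r\Lambda)\,\nk{u}$.
\end{lem}

\begin{proof}
Put $h=g-f$ and $d=u(g)-u(f)$, so that
\[
u(g)^2-u(f)^2=2u(f)\,d+d^2 .
\]
Expanding $d$ in the first term gives derivatives $2u\,D^ju$ and a remainder,
which together contribute at most $2\nk{u}$ to the norm. If $k=1$, then
$d^2\le r\Lambda\nk{u}\|h\|^2$ by \eqref{eq:lower}. This is a remainder too,
and we are done.

Let $k=2$. By convexity of $\PP_1$, for all $g,g'\in\PP_1$,
\begin{equation}\label{eq:Du}
\begin{aligned}
|Du(f)(g-g')|&=\lim_{\theta\downarrow0}
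\frac{|u(f+\theta(g-f))-u(f+\theta(g'-f))|}{\theta}\\
&\le\Lambda\|g-g'\| .
\end{aligned}
\end{equation}
With $p=Du(f)h$, \eqref{eq:lower} and \eqref{eq:Du} give
\[
|d^2-p^2|=|d+p|\,|d-p|\le2r\Lambda\,\nk{u}\,\|h\|^3 .
\]
It remains to write $p^2$ as a bilinear form in $h$, continuous in $f$ and of
norm at most $2\Lambda\nk{u}$. We take $L(f)\otimes Du(f)$, where
$L:\PP_1\to\GG_1'$ is continuous, $L(f)=Du(f)$ on $V$, and
$\|L(f)\|\le2\Lambda$.

If $V$ is dense in $\GG_1$, then $L=Du$ will do, by \eqref{eq:Du}. In general
we use the standard gluing of \cite{Michael}. By \eqref{eq:Du} and
Hahn--Banach, the open sets $\{f:\|Du(f)-\eta\|<2\Lambda\}$, indexed by the
forms $\eta\in\GG_1'$ that vanish on $V$, cover the metric space $\PP_1$. Take
a subordinate locally finite partition of unity $(\chi_\eta)$ and set
$L=\sum_\eta\chi_\eta\,(Du-\eta)$.
\end{proof}

\section{Assumptions and the three estimates}\label{sec:lemmas}

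\subsection{Estimate of $\TT_1$}

This term depends only on symmetry.

\assumption{{\bf (A1) The particle semigroup.} $T^N_t$ is a strongly
continuous Markov semigroup on $C_b(E^N)$ which commutes with permutations of
the particles. Its generator is $G^N$.}

\begin{lem}\label{lem:T1}
Under {\bf (A1)}, $\TT_1\le\ell(\ell-1)/N$.
\end{lem}

\begin{proof}
Draw $I_1,\dots,I_\ell$ uniformly from $\{1,\dots,N\}$, independently of each
other and of the process. Then $\E P(a)=\E\prod_j\varphi_j(\ZZ_{I_j,t})$.
Since $f^N_t$ is symmetric, the conditional expectation of this product, given
distinct indices, is $\langle f^N_t,\varphi\otimes{\bf 1}^{N-\ell}\rangle$. Two
indices coincide with probability at most $\ell(\ell-1)/(2N)$, and on that
event the discrepancy is at most $2$.
\end{proof}

\subsection{Estimate of $\TT_2$}

Three further assumptions enter here. The integer $k\in\{1,2\}$ is the same in
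the last two.

\assumption{{\bf (A2) The limit flow.} $\PP_1$ has finite diameter, and $S_t$
is a continuous semigroup on $\PP_1$ which solves \eqref{eq:limit}, that is,
$S_tf-f=\int_0^tQ(S_sf)\,\dd s$ in $\GG_1$. For all $f,g\in\PP_1$:
\begin{itemize}
\item[(i)] $\|S_tf-S_tg\|\le\Lambda_T\|f-g\|$ for $0\le t\le T$;
\item[(ii)] $\|Q(f)\|\le K$ and $\|Q(f)-Q(g)\|\le K'\|f-g\|^\delta$, with
$\delta\in(0,1]$.
\end{itemize}}

\assumption{{\bf (A3) Consistency.} There is a sequence $\eps(N)\to0$ such
that, for every real valued $\Phi\in C^{k,1}$, the function $\pi^N\Phi$ is in
the domain of $G^N$ and
\[
\left\|G^N\pi^N\Phi-\pi^N\langle D\Phi,Q\rangle\right\|_\infty
\le\eps(N)\,\nk{\Phi}.
\]
Here $\langle D\Phi,Q\rangle$ is the function $f\mapsto D\Phi(f)\,Q(f)$.}

\assumption{{\bf (A4) Differentiability of the flow.} $S_t\in C^{k,1}$ for
almost every $t$, and $\int_0^T\nk{S_t}\,\dd t\le B_T<\infty$.}

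We first compare the two dynamics on one test function.

\begin{lem}\label{lem:compare}
Assume {\bf (A1)}--{\bf (A3)}. Let $\Phi\in C^{k,1}$ be real valued and
$\Phi_t=\Phi\circ S_t$. Suppose that $\Phi_t\in C^{k,1}$ and
$\nk{\Phi_t}\le\beta(t)$ for almost every $t<T$, with $\beta$ integrable. Then
for $t<T$,
\[
e(t):=\left\|T^N_t\pi^N\Phi-\pi^N\Phi_t\right\|_\infty
\le\eps(N)\int_0^T\beta(s)\,\dd s .
\]
\end{lem}

\begin{proof}
By {\bf (A2)}(ii), $\|S_\tau f-f\|\le K\tau$, and therefore
$\|S_\tau f-f-\tau Q(f)\|\le K'K^\delta\tau^{1+\delta}$. For real valued
$\Psi\in C^{k,1}$, \eqref{eq:lower} and the definition of $G^N$ thus give, in
supremum norm as $\tau\downarrow0$,
\[
\Psi\circ S_\tau=\Psi+\tau\langle D\Psi,Q\rangle+o(\tau),\qquad
T^N_\tau\pi^N\Psi=\pi^N\Psi+\tau\,G^N\pi^N\Psi+o(\tau).
\]
Take $\Psi=\Phi_t$. Since $T^N_\tau$ is a contraction and
$\Phi_{t+\tau}=\Phi_t\circ S_\tau$, {\bf (A3)} yields for almost every $t$
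\[
e(t+\tau)-e(t)
\le\left\|T^N_\tau\pi^N\Phi_t-\pi^N(\Phi_t\circ S_\tau)\right\|_\infty
\le\tau\,\eps(N)\,\beta(t)+o(\tau).
\]
The map $t\mapsto T^N_t\pi^N\Phi$ is Lipschitz in supremum norm, because
$\pi^N\Phi$ is in the domain of $G^N$. So is $t\mapsto\Phi_t$, because $\Phi$
is Lipschitz and $\|S_{t+\tau}f-S_tf\|\le K\tau$. Hence $e$ is Lipschitz, with
$e(0)=0$ and $e'\le\eps(N)\beta$ almost everywhere.
\end{proof}

\begin{lem}\label{lem:T2}
Under {\bf (A1)}--{\bf (A4)}, for every $Z\in E^N$,
\[
\TT_2(Z)\le C_T\,\ell^2\eps(N),\qquad C_T=2(1+r\Lambda_T)B_T .
\]
\end{lem}

\begin{proof}
{\sl Step 1. One observable and its square.} Fix $j$, and let
$u(f)=\langle f,\varphi_j\rangle$ and $u_s=u\circ S_s$. By \eqref{eq:duality},
$\varphi_j$ defines linear forms $\lambda_i$ of norm at most $1$ on $\GG_i$,
$i=1,2$. Since $u(g)-u(f)=\lambda_1(g-f)$, we have $u\in C^{k,1}$. Applying
$\lambda_2$ to the expansion of $S_s$ gives $\nk{u_s}\le\nk{S_s}$ for almost
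every $s$. Moreover $|u_s|\le1$, and $u_s$ is $\Lambda_T$-Lipschitz for
$s\le T$ by {\bf (A2)}(i). Lemma~\ref{lem:square} then shows that
$u^2\in C^{k,1}$ and $\nk{u_s^2}\le(2+4r\Lambda_T)\nk{S_s}$. Now
Lemma~\ref{lem:compare}, for $\Phi=u$ and for $\Phi=u^2$, reads
\[
|\E_Za_j-b_j|\le B_T\,\eps(N),\qquad
|\E_Za_j^2-b_j^2|\le(2+4r\Lambda_T)B_T\,\eps(N).
\]
As $b_j$ is deterministic and $|b_j|\le1$,
\[
\E_Z(a_j-b_j)^2=(\E_Za_j^2-b_j^2)-2b_j(\E_Za_j-b_j)\le2C_T\,\eps(N).
\]

{\sl Step 2. The product.} On the cube, $|\partial_jP|\le1$,
$|\partial_i\partial_jP|\le1$ and $\partial_j^2P=0$. By Taylor's formula,
\[
|P(a)-P(b)-\nabla P(b)\cdot(a-b)|
\le\sum_{i<j}|a_i-b_i|\,|a_j-b_j|
\le\frac{\ell-1}{2}\sum_{j}(a_j-b_j)^2 .
\]
Taking $\E_Z$ and using Step 1,
\[
\TT_2(Z)\le\ell\,B_T\,\eps(N)+\ell(\ell-1)\,C_T\,\eps(N)
\le C_T\,\ell^2\eps(N).\qedhere
\]
\end{proof}

\subsection{Estimate of $\TT_3$}

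The last assumption carries the initial error along the limit flow.

\assumption{{\bf (A5) Weak stability of the flow.} $S_t$ acts on $\PP_3$, and
for $f,g\in\PP_3$ and $0\le t<T$,
\[
\dist(S_tf,S_tg)\le\tilde C_T\,\dist(f,g).
\]}

\begin{lem}\label{lem:T3}
Under {\bf (A5)}, $\TT_3(Z)\le\tilde C_T\,\ell\,\dist(\mu^N_Z,\fin)$ for every
$Z\in E^N$.
\end{lem}

\begin{proof}
Since $|\partial_jP|\le1$, we have $\TT_3(Z)\le\sum_j|b_j-c_j|$. By
\eqref{eq:duality}, each term is at most $\dist(S_t\mu^N_Z,S_t\fin)$, and
{\bf (A5)} concludes.
\end{proof}

Together with Section~\ref{sec:outline}, this proves Theorem~\ref{theo:main}.

\subsection{Remarks on the constants}

\begin{rem}
The horizon $T$ enters only through $\Lambda_T$, $B_T$ and $\tilde C_T$. If
these are bounded in $T$, then \eqref{eq:main} holds with $T=\infty$, as was
noted in \cite{MMW}.
\end{rem}

\begin{rem}\label{rem:k2}
Let $k=2$. If {\bf (A3)} is applied directly to
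$f\mapsto\prod_j\langle S_tf,\varphi_j\rangle$, as in \cite{MMW}, the norm
includes the third order Taylor remainder of $P$, which can be of size
$\ell^3$. The chain rule also produces powers of $\nk{S_t}$, whereas
{\bf (A4)} integrates only the first. Neither point affects the rates in $N$
for the models of \cite{MMW}, where $\nk{S_t}$ is bounded on $[0,T]$. In the
proof above the first does not arise, since only two derivatives of $P$ are
used. The second is the reason for the last paragraph in the proof of
Lemma~\ref{lem:square}. Whenever $\int_0^T\nk{S_t}^2\,\dd t<\infty$, one may
skip that paragraph and take $L=Du$, with a different constant $C_T$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Altomare} F. Altomare, Korovkin-type theorems and approximation by
positive linear operators, \emph{Surv. Approx. Theory} 5 (2010), 92--164.

\bibitem{AD} M. Arnaudon and P. Del Moral, A second order analysis of
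McKean--Vlasov semigroups, arXiv:1906.05140.

\bibitem{Carrapatoso} K. Carrapatoso, Propagation of chaos for the spatially
homogeneous Landau equation for Maxwellian molecules, arXiv:1212.3724.

\bibitem{CD} L.-P. Chaintron and A. Diez, Propagation of chaos: a review of
models, methods and applications. I. Models and methods, \emph{Kinet. Relat.
Models} 15 (2022), 895--1015.

\bibitem{CST} J.-F. Chassagneux, L. Szpruch and A. Tse, Weak quantitative
propagation of chaos via differential calculus on the space of measures,
\emph{Ann. Appl. Probab.} 32 (2022), 1929--1969.

\bibitem{GMR} F. Golse, C. Mouhot and V. Ricci, Empirical measures and Vlasov
hierarchies, \emph{Kinet. Relat. Models} 6 (2013), 919--943; arXiv:1309.0222.

\bibitem{Grunbaum} F. A. Gr\"unbaum, Propagation of chaos for the Boltzmann
equation, \emph{Arch. Rational Mech. Anal.} 42 (1971), 323--345.

\bibitem{JR} L. Journel and M. Rousset, The particle approximation of
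quasi-stationary distributions: concentration bounds in the uniform case,
arXiv:2412.15820.

\bibitem{Kac} M. Kac, Foundations of kinetic theory, in \emph{Proceedings of
the Third Berkeley Symposium on Mathematical Statistics and Probability},
vol.~III, University of California Press, 1956, 171--197.

\bibitem{Kolokoltsov} V. N. Kolokoltsov, \emph{Nonlinear Markov Processes and
Kinetic Equations}, Cambridge University Press, 2010.

\bibitem{Korovkin} P. P. Korovkin, On convergence of linear positive operators
in the space of continuous functions, \emph{Dokl. Akad. Nauk SSSR} 90 (1953),
961--964.

\bibitem{LT} T. S. Lim and C. D. Teoh, Abstract formulation of mean-field
models and propagation of chaos, arXiv:2508.02224.

\bibitem{Michael} E. Michael, Continuous selections. I, \emph{Ann. of Math.}
63 (1956), 361--382.

\bibitem{MM} S. Mischler and C. Mouhot, Kac's program in kinetic theory,
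\emph{Invent. Math.} 193 (2013), 1--147.

\bibitem{MMW} S. Mischler, C. Mouhot and B. Wennberg, A new approach to
quantitative propagation of chaos for drift, diffusion and jump processes,
\emph{Probab. Theory Related Fields} 161 (2015), 1--59; arXiv:1101.4727.

\bibitem{Sznitman} A.-S. Sznitman, Topics in propagation of chaos, in
\emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes
in Math. 1464, Springer, 1991, 165--251.

\bibitem{Trotter} H. F. Trotter, Approximation of semi-groups of operators,
\emph{Pacific J. Math.} 8 (1958), 887--919.

\bibitem{Wennberg} B. Wennberg, Random many-particle systems: applications
from biology, and propagation of chaos in abstract models, arXiv:1104.5310.

\end{thebibliography}

\end{document}
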